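\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{The Optimal Cost of Interactive One-Shot Slepian--Wolf Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one-shot Slepian--Wolf coding, an encoder that knows $X$ must convey it to a decoder that knows a correlated variable $Y$. The two parties may interact and share randomness, and the cost is the expected number of bits sent in both directions. For conditional entropy $H$ and error probability $\varepsilon$, the best known protocol costs $H+2\sqrt{H}+O(\log_2\frac1\varepsilon)$, and it has been open whether the square-root term is necessary. In this paper, we prove that it is. For all $H\geq2$ and $\varepsilon\leq1/H$, the optimal cost for the worst source is
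\[
H+\sqrt{2H+\log_2^2\tfrac1\varepsilon}
\]
up to an additive $O\big(\log_2(H+\log_2\frac1\varepsilon)\big)$. The proof treats the problem as universal coding of integers in which only the decoder knows the order of the symbols. It rests on a probability inequality for decreasing distributions, obtained from Abel's formula, and on a protocol built to meet that inequality. We also prove that the optimal coefficient of the square root is exactly $2$ when the bound must hold for every individual input.
\end{abstract}

\section{Introduction}\label{sec_intro}
Shannon~\cite{Sh48} identified the entropy as the limit of lossless compression. Slepian and Wolf~\cite{SW73} proved that side information $Y$ lowers this limit to $H(X|Y)$ even if only the decoder sees it. Their theorem concerns long blocks of independent samples. For a single sample, the encoder does not know how surprising its value is to the decoder, so it does not know how many bits to send. Interaction helps, because the decoder can say when it has heard enough. This one-shot task is a basic step in the compression of communication protocols~\cite{BR14,Br16}.

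The problem is as follows. A source $\mu$ is a distribution of a pair $(X,Y)$ on finite alphabets. Alice receives $X$ and Bob receives $Y$. They run a protocol with public randomness, and at the end Bob outputs an estimate of $X$. Let $C(\mu,\varepsilon)$ be the infimum of the expected number of bits exchanged, over all protocols whose error probability is at most $\varepsilon$. Define
\begin{equation}\label{eq_C}
C(H,\varepsilon)\triangleq\sup\{C(\mu,\varepsilon)\mid H(X|Y)\leq H\}.
\end{equation}
Throughout, $\log$ has base $2$, $0<\varepsilon\leq\frac12$, and $\ell\triangleq\log\frac1\varepsilon$.

Earlier one-shot results fall into two groups.
\begin{enumerate}
\item The first group concerns zero error. Orlitsky~\cite{Or92} showed that an overhead logarithmic in $H(X|Y)$ is enough if $(X,Y)$ is uniform on its support. For general sources, zero-error transmission can cost far more than $H(X|Y)$.
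\item The second group allows a small error and uses incremental hashing: Alice sends random hash bits of $X$ in blocks, and Bob answers after each block. Braverman and Rao~\cite{BR14} obtained the cost $H+5\sqrt H+O(\ell)$. Brody \emph{et al.}~\cite{Br16} obtained $O(H+\ell)$ with a constant expected number of rounds. Kozachinskiy~\cite{Ko18} obtained $H+2\sqrt H+O(\ell)$. The spectrum slicing of Tyagi \emph{et al.}~\cite{TVW18} balances the number of blocks against their length in the same way.
\end{enumerate}
Kozachinskiy~\cite{Ko18} asked whether these upper bounds are tight, and gave a source that requires $H(X|Y)+\Omega(\ell)$ bits. To our knowledge, this is the best previous lower bound. For $\varepsilon=1/H$, it leaves the overhead anywhere between the orders $\log H$ and $\sqrt H$.

We approach the question through the universal coding of integers (UCI) of Elias~\cite{El75}, which encodes the rank of a symbol under a decreasing distribution. Recently, Yan and Han~\cite{YH25} constructed a near-optimal UCI. They combined Abel's formula with the arithmetic mean--geometric mean (AM--GM) inequality to get a tight inequality for decreasing distributions, and then fitted the codeword lengths to it. Yan \emph{et al.}~\cite{YHZ26} later determined the optimal expansion factor. In those works both parties know the order of the symbols. We treat the case where only Bob knows it, and we also use Abel's formula and the AM--GM inequality. Our contributions are the following.
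\begin{enumerate}
\item We prove a probability inequality for decreasing distributions that bounds the price of any schedule of replies from Bob.
\item We construct a protocol that meets this inequality, and we prove that no protocol does better. For $H\geq2$ and $\varepsilon\leq1/H$, this gives
\[
C(H,\varepsilon)=H+\sqrt{2H+\ell^2}\pm O\big(\log(H+\ell)\big).
\]
Thus the square-root term is necessary, and its optimal coefficient is $\sqrt2$.
\item We prove that the optimal coefficient is $2$ for bounds that hold for each input separately, as the bound in~\cite{BR14} does.
\end{enumerate}

Section~\ref{sec_pre} fixes the model and recalls the tools. Section~\ref{sec_idea} proves the probability inequality and explains our approach. Section~\ref{sec_code} constructs the protocol and states the main theorem, whose lower bound is proved in Section~\ref{sec_proof}. Section~\ref{sec_cmp} treats individual inputs and compares the results with earlier ones. Section~\ref{sec_con} concludes.

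\section{Preliminaries}\label{sec_pre}
This section describes the protocols, the known bounds and two classical tools. Table~\ref{tab_not} collects the notation. We write $[T]=\{1,\ldots,T\}$, and ``decreasing'' is meant in the weak sense. Implied constants are absolute unless stated otherwise.

\begin{table}[t]
\centering
\caption{Notation}\label{tab_not}
\begin{tabular}{c|l|c}
\hline\hline
Notation & Description & Definition\\
\hline\hline
$C(H,\varepsilon)$ & The optimal cost for the worst source & Eq.~\eqref{eq_C}\\
$\ell$ & $\log(1/\varepsilon)$ & Section~\ref{sec_intro}\\
$|\Pi|$ & The length of the transcript & Section~\ref{sec_pre}\\
$N_\T(m)$, $G_\T(m)$ & The number of checkpoints before $m$, and the wait for the next one & Eq.~\eqref{eq_NG}\\
$\lambda_y$ & Bob's length function & Section~\ref{sec_code}\\
$\mu_k$ & The source whose rank is uniform on $[2^k]$ & Section~\ref{sec_proof}\\
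$L_k$, $\varepsilon_k$ & The cost and the error probability under $\mu_k$ & Section~\ref{sec_proof}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Protocols}
We use the standard model of communication complexity~\cite{KN97}. A deterministic protocol is a binary tree, possibly infinite. Each internal node belongs to Alice or to Bob, and its owner sends one bit that depends only on the node and on the owner's input. At a leaf, Bob outputs a function of the leaf and of $y$. The transcript $\Pi$ is the path followed, and $|\Pi|$ is its length. A randomized protocol is a deterministic protocol chosen at random, independently of the inputs. This covers private coins, since they can be made public without changing the cost or the error.

The inputs that reach a node $v$ form a rectangle $A_v\times B_v$. Here $A_v$ is the set of $x$ consistent with Alice's bits on the path to $v$, and $B_v$ is the set of $y$ consistent with Bob's bits.

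\subsection{The known upper bound}
\begin{theorem}[\cite{Ko18}]\label{thm_ko}
For every source and every positive integer $r$, there is a protocol with error probability at most $\varepsilon$ and cost at most $(1+\frac1r)H(X|Y)+r+O(\ell)$.
\end{theorem}
Taking $r=\lceil\sqrt H\,\rceil$ gives $C(H,\varepsilon)\leq H+2\sqrt H+O(\ell)$. We use this result only for comparison.

\subsection{Abel's formula and sampling without replacement}
For real numbers $a_1,\ldots,a_g$ and $b_1,\ldots,b_g$, Abel's formula states that
\begin{equation}\label{eq_abel}
\sum_{i=1}^ga_ib_i=\sum_{i=1}^{g-1}(a_i-a_{i+1})(b_1+\cdots+b_i)+a_g(b_1+\cdots+b_g).
\end{equation}
We also need the following comparison.
\begin{theorem}[{\cite[Theorem 4]{Ho63}}]\label{thm_ho}
Let $Z$ and $Z'$ be the sums of samples of equal size drawn from a finite population of real numbers, without and with replacement, respectively. Then $\E f(Z)\leq\E f(Z')$ for every continuous convex function $f$.
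\end{theorem}

\section{Research Approaches for Determining $C(H,\varepsilon)$}\label{sec_idea}
In this section, we review where the square root comes from, prove the probability inequality, and outline how it is used.

\subsection{Review of the hashing approach}
Suppose Bob needs about $m$ hash bits to recognize $X$, where neither party knows $m$ in advance. Bob replies whenever the number of bits he has received lies in a set $\T$ of positive integers, called \emph{checkpoints}. Define
\begin{equation}\label{eq_NG}
N_\T(m)\triangleq|\{t\in\T\mid t<m\}|,\qquad G_\T(m)\triangleq\min\{t\in\T\mid t\geq m\}-m.
\end{equation}
Bob spends $N_\T(m)$ bits asking Alice to go on, and Alice sends $G_\T(m)$ bits too many. Checkpoints at distance $r$ make these numbers about $m/r$ and at most $r$, as in Theorem~\ref{thm_ko}.

Earlier bounds add the cost of verifying the answer to these two terms. However, Alice's surplus bits already serve as verification. If $d$ verification bits are needed, then the relevant overhead is $N_\T(m)+\max\{G_\T(m),d\}$.

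\subsection{A probability inequality for decreasing distributions}
\begin{lemma}\label{lem_ineq}
Let $w(1)\geq\cdots\geq w(T)\geq0$ and $W(m)\triangleq\sum_{i=m}^Tw(i)$. For every $\T\subseteq[T]$ with $T\in\T$ and every $d\geq0$,
\begin{equation}\label{eq_ineq}
\sum_{m=1}^Tw(m)\Big[N_\T(m)+\max\{G_\T(m),d\}+2\Big]\geq\sum_{m=1}^T\sqrt{2w(m)W(m)+d^2w(m)^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $t_1<t_2<\cdots$ be the elements of $\T$ and let $t_0=0$. Let $I_j=\{t_{j-1}+1,\ldots,t_j\}$ and $g_j=|I_j|$. On $I_j$ we have $N_\T(m)+1=j$. Summing by parts and using that $W$ is decreasing, we obtain
\begin{equation}\label{eq_count}
\sum_{m=1}^Tw(m)\big[N_\T(m)+1\big]=\sum_jW(t_{j-1}+1)\geq\sum_j\sum_{m\in I_j}\frac{W(m)}{g_j}.
\end{equation}

Next, fix $j$ and write $g=g_j$. The sequence $u_m=\max\{G_\T(m)+1,d\}$ is decreasing on $I_j$. Its mean $\bar u$ over $I_j$ satisfies
\[
\bar u=\frac1g\sum_{i=1}^g\max\{i,d\}\geq\frac1g\int_0^g\max\{s,d\}\,ds
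=\varphi(g)\triangleq\begin{cases}d,&g\leq d,\\[1mm] \dfrac{g^2+d^2}{2g},&g>d.\end{cases}
\]
The partial sums of $u_m-\bar u$ on $I_j$ are nonnegative, and the full sum is zero. Since $w$ is decreasing, Abel's formula~\eqref{eq_abel} gives $\sum_{m\in I_j}w(m)(u_m-\bar u)\geq0$. Hence
\begin{equation}\label{eq_wait}
\sum_{m\in I_j}w(m)\big[\max\{G_\T(m),d\}+1\big]\geq\sum_{m\in I_j}w(m)u_m\geq\sum_{m\in I_j}w(m)\varphi(g_j).
\end{equation}

By~\eqref{eq_count} and~\eqref{eq_wait}, it remains to show that $W/g+w\varphi(g)\geq\sqrt{2wW+d^2w^2}$ for all $w,W\geq0$ and $g>0$. There are two cases.
\begin{enumerate}
\item If $g\leq d$, then the left-hand side is at least $W/d+wd$, whose square is at least $2wW+d^2w^2$.
\item If $g>d$, then the left-hand side equals $(W+wd^2/2)/g+wg/2$, and the AM--GM inequality gives the claim.\qedhere
\end{enumerate}
\end{proof}
For $d=0$, the right-hand side of~\eqref{eq_ineq} is familiar as an approximation to the cost of optimal inspection and checkpoint schedules~\cite{Ke74,Yo74}. We need it as an exact inequality that includes $d$.

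\subsection{Our approach}
If $w$ is geometric with mean $H$, then $W(m)=Hw(m)$, and the right-hand side of~\eqref{eq_ineq} becomes $\sqrt{2H+d^2}$. The AM--GM step is then an equality when all gaps have length $\sqrt{2H+d^2}$. We use this spacing, and we let Kraft's inequality certify the protocol.

The main work is to show that Lemma~\ref{lem_ineq} applies to \emph{every} protocol, and not only to hashing. We hide a decreasing distribution behind a random ordering. We then prove that, until Alice has sent almost enough bits, the protocol behaves as if $X$ and $Y$ were independent. Its behavior on independent inputs defines one random set of checkpoints that is valid for all $m$ at once.

\section{A Tighter Upper Bound and the Corresponding Protocol}\label{sec_code}
In this section, we construct the protocol, bound its cost and state the main theorem.

\subsection{The construction}
Let $q\triangleq\lceil\ell\rceil$, and let $\T$ be an infinite set of checkpoints known to both parties. Bob chooses a length function $\lambda_y$ with values in $\{1,2,\ldots,\infty\}$ that satisfies Kraft's inequality
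\begin{equation}\label{eq_kraft}
\sum_x2^{-\lambda_y(x)}\leq1.
\end{equation}
He lists the symbols in order of nondecreasing $\lambda_y$. The public randomness gives each symbol an independent infinite string of fair bits. Alice only ever sends the next bits of the string of her own symbol. Let $t$ be the number of bits she has sent, so initially $t=0$.

A symbol $x'$ is \emph{live} if $\lambda_y(x')\leq t$ and its string begins with the $t$ bits received. Bob repeats the following step.
\begin{enumerate}
\item If no symbol is live, he sends $0$. Alice then sends bits until $t$ reaches the next checkpoint.
\item If the first live symbol $x'$ satisfies $t<\lambda_y(x')+q$, he sends $10$, followed by the number $\lambda_y(x')+q-t\in[q]$ in $\lceil\log q\rceil$ bits. Alice then sends that many bits.
\item If the first live symbol $x'$ satisfies $t\geq\lambda_y(x')+q$, he sends $11$, outputs $x'$, and the protocol ends.
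\end{enumerate}

\begin{lemma}\label{lem_cost}
Fix $\T$ and inputs $x,y$ with $\lambda\triangleq\lambda_y(x)<\infty$. The error probability is at most $\varepsilon$, and
\[
\E|\Pi|\leq\lambda+N_\T(\lambda)+\max\{G_\T(\lambda),q\}+2\lceil\log q\rceil+7.
\]
\end{lemma}
\begin{proof}
Bob can output $x'\neq x$ only if the strings of $x'$ and $x$ share their first $\lambda_y(x')+q$ bits. By~\eqref{eq_kraft}, the probability that this happens for some $x'$ is at most $2^{-q}\leq\varepsilon$.

The symbol $x$ is live whenever $t\geq\lambda$. Hence move 1) occurs only when $t<\lambda$, and it never takes $t$ beyond $\lambda+G_\T(\lambda)$. Also, the first live symbol always satisfies $\lambda_y(x')\leq\lambda$, so move 2) never takes $t$ beyond $\lambda+q$. Both moves increase $t$. Thus the protocol ends, and Alice sends at most $\lambda+\max\{G_\T(\lambda),q\}$ bits.

Each move 1) ends at a new checkpoint, so there are at most $N_\T(\lambda)+1$ such moves. Each symbol causes move 2) at most once. A symbol $x'\neq x$ can cause it only if its first $\lambda_y(x')$ bits agree with those of $x$. By~\eqref{eq_kraft}, the expected number of moves 2) is therefore at most $2$. Move 3) costs two bits. Adding these costs proves the lemma.
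\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm_main}
For all $H\geq2$ and $0<\varepsilon\leq\frac12$,
\begin{align}
C(H,\varepsilon)&\leq H+\sqrt{2H+\ell^2}+2\log\ell+12,\label{eq_up}\\
C(H,\varepsilon)&\geq H+\sqrt{2H+\ell^2}-O\big(\log(H+\ell)+\varepsilon H\log H\big).\label{eq_low}
\end{align}
In particular, the two bounds differ by $O(\log(H+\ell))$ whenever $\varepsilon\leq1/H$.
\end{theorem}
\begin{proof}[Proof of~\eqref{eq_up}]
Let $\lambda_y(x)=1+\lfloor\log(1/\mu(x|y))\rfloor$. Then~\eqref{eq_kraft} holds and $\E\lambda_Y(X)\leq H+1$. Let $r=\lceil\sqrt{2H+q^2}\,\rceil$, so that $r\geq q$. Let $\T$ consist of the positive integers in a uniformly random residue class modulo $r$.

For fixed $\lambda\geq1$, we have $\E N_\T(\lambda)=(\lambda-1)/r$, and $G_\T(\lambda)$ is uniform on $\{0,\ldots,r-1\}$. Thus
\[
\E\max\{G_\T(\lambda),q\}\leq\frac1r\int_0^r\max\{s,q\}\,ds=\frac{r^2+q^2}{2r}.
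\]
By Lemma~\ref{lem_cost}, the cost is at most
\[
H+\frac{2H+q^2}{2r}+\frac r2+2\lceil\log q\rceil+8\leq H+\sqrt{2H+q^2}+2\lceil\log q\rceil+8.5.
\]
Finally, $q\leq\ell+1$ and $\lceil\log q\rceil\leq\log\ell+1$.
\end{proof}

\begin{remark}
Bob does not need the probabilities $\mu(x|y)$, only their order and the bound $H$. Let $R$ be the rank of $X$ in this order, and let $\lambda_Y(X)$ be the length of the Elias $\delta$ codeword of $R$~\cite{El75}. This length is at most $1+\log R+2\log(1+\log R)$. Wyner's inequality $\E\log R\leq H$~\cite{Wy72} and concavity then show that~\eqref{eq_up} holds with an extra $O(\log H)$.
\end{remark}

\section{The Complete Proof of Theorem~\ref{thm_main}}\label{sec_proof}
It remains to prove~\eqref{eq_low}. We first define the sources, then prove three lemmas about arbitrary protocols, and finally choose the distribution of the rank.

\subsection{Sources with a hidden order}
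Fix an integer $\Lambda\geq7$, and let
\[
n\triangleq2\Lambda,\qquad z\triangleq\lceil3\log(\Lambda+1)\rceil.
\]
Then $z\leq3\Lambda/2$. Let $Y$ be a uniformly random permutation of $[2^n]$. Let the rank $R\in[2^n]$ be independent of $Y$, and let $X=Y(R)$. Then $X$ is uniform and $H(X|Y)=H(R)$.

For $0\leq k\leq n$, let $\mu_k$ be the source in which $R$ is uniform on $[2^k]$. Every mixture of the $\mu_k$ has a decreasing rank distribution. Such mixtures of uniform distributions also underlie~\cite{YHZ26,Li25}. Under $\mu_n$, the inputs $X$ and $Y$ are independent.

For a given protocol, let $L_k$ and $\varepsilon_k$ be its cost and its error probability under $\mu_k$. Let $\eta$ be the probability under $\mu_n$ that $|\Pi|\leq\Lambda$. For fixed $y$ and fixed coins, Bob has at most $2^\Lambda$ possible outputs at depth at most $\Lambda$. Hence
\begin{equation}\label{eq_eta}
\eta\leq\varepsilon_n+2^{\Lambda-n}=\varepsilon_n+2^{-\Lambda}.
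\end{equation}

Now consider a deterministic protocol and an integer $m\geq0$. The \emph{cut node} $v_m$ is the first node on the path at which one of the following holds: Alice has sent $m$ bits, the node is a leaf, or the depth is $\Lambda$. Let $V_m$ be the set of possible cut nodes. For any node $v$, let $\alpha_v=|A_v|/2^n$ and $\beta_v=\Pr(Y\in B_v)$. We have
\begin{equation}\label{eq_cut}
|V_m|\leq2^\Lambda,\qquad\sum_{v\in V_m}\alpha_v\beta_v=1,\qquad\sum_{v\in V_m}\beta_v\leq2^m.
\end{equation}
The first relation holds because no cut node is an ancestor of another. The second holds because the rectangles partition the inputs. For the third, fix $y$. The nodes $v\in V_m$ with $y\in B_v$ are determined by Alice's bits, which form a prefix-free set of strings of length at most $m$. So there are at most $2^m$ such nodes.

Let $\tau_{m,k}$ be the total variation distance between the laws of $(X,v_m)$ under $\mu_k$ and under $\mu_n$.

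\subsection{Three lemmas on arbitrary protocols}
The first lemma says that the protocol cannot tell that Alice is close to having sent enough. It follows the principle, known from asymmetric communication complexity~\cite{MNSW98}, that a few bits from Bob say little about a typical entry of a long list. Bob's bits are not subtracted from the threshold $m+z$, which is essential for the sharp constant.

\begin{lemma}\label{lem_tv}
If $k=m+z\leq n$, then $\tau_{m,k}\leq2/(\Lambda+1)$ for every deterministic protocol.
\end{lemma}
\begin{proof}
For $v\in V_m$, let $A'_v$ be the set of $x\in A_v$ with $\mu_k(\{x\}\times B_v)>\beta_v2^{-n}$. Let $Z_v$ be the number of $i\in[2^k]$ with $Y(i)\in A'_v$, and let $g_v=\E Z_v=2^{k-n}|A'_v|$. Then $g_v\leq2^k\alpha_v$ and
\begin{equation}\label{eq_tau}
\tau_{m,k}=2^{-k}\sum_{v\in V_m}\E\big[\mathbf 1_{B_v}(Y)(Z_v-g_v)\big].
\end{equation}

Let $s=1/(\Lambda+1)$. By Theorem~\ref{thm_ho} and the moment generating function of the binomial distribution,
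\[
\E e^{sZ_v}\leq e^{g_v(e^s-1)}\leq e^{g_v(s+s^2)}.
\]
Thus $U_v=s(Z_v-g_v)-s^2g_v$ satisfies $\E e^{U_v}\leq1$. The pointwise bound $\mathbf 1_{B_v}U_v\leq\Lambda\mathbf 1_{B_v}+e^{U_v-\Lambda}$ now gives
\[
s\,\E\big[\mathbf 1_{B_v}(Y)(Z_v-g_v)\big]\leq s^2g_v\beta_v+\Lambda\beta_v+e^{-\Lambda}.
\]
Substituting this into~\eqref{eq_tau} and using~\eqref{eq_cut}, we obtain
\[
\tau_{m,k}\leq s+\frac{\Lambda2^m+1}{s2^k}\leq s+\frac{(\Lambda+1)2^{-z}}{s}\leq\frac2{\Lambda+1}.\qedhere
\]
\end{proof}

The second lemma says that verification has to be paid for after the cut node, whichever party sends the bits.

\begin{lemma}\label{lem_ver}
Let $0\leq m\leq k\leq n$, and let $d\geq0$ be an integer. For a deterministic protocol, let $S$ be the event that Bob outputs $X$ at a leaf that has depth at most $\Lambda$ and lies at most $d$ steps below $v_m$. Then
\[
\mu_k(S)\leq\tau_{m,k}+\sqrt{\eta\,2^{d+m-k}}.
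\]
\end{lemma}
\begin{proof}
For each $v\in V_m$ and $x\in A_v$, scale $\mu_k$ down on $\{x\}\times B_v$, if necessary, until this set has mass at most $\beta_v2^{-n}$. Call the resulting measure $\mu'$. Then $\mu'\leq\mu_k$, and the total mass removed is $\tau_{m,k}$.

Let $\pi$ be a leaf as in the definition of $S$, with cut node $v(\pi)$. Let $p_\pi$ be the $\mu'$-mass of the inputs that reach $\pi$ and are decoded correctly. We bound $p_\pi$ in two ways.
\begin{enumerate}
\item These inputs lie in $A_\pi\times B_{v(\pi)}$, so $p_\pi\leq\alpha_\pi\beta_{v(\pi)}$.
\item For each $y\in B_\pi$, Bob outputs a single symbol, whose conditional probability under $\mu_k$ is at most $2^{-k}$. So $p_\pi\leq\beta_\pi2^{-k}$.
\end{enumerate}
Multiplying the two bounds gives $p_\pi^2\leq2^{-k}\beta_{v(\pi)}\alpha_\pi\beta_\pi$.

Each cut node has at most $2^d$ such leaves, so $\sum_\pi\beta_{v(\pi)}\leq2^{d+m}$ by~\eqref{eq_cut}. Moreover, $\alpha_\pi\beta_\pi$ is the probability of $\pi$ under $\mu_n$, so $\sum_\pi\alpha_\pi\beta_\pi\leq\eta$. The Cauchy--Schwarz inequality gives $\mu'(S)=\sum_\pi p_\pi\leq\sqrt{\eta\,2^{d+m-k}}$.
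\end{proof}

The third lemma extends Lemma~\ref{lem_ineq} to all protocols.

\begin{lemma}\label{lem_all}
Let $T\geq1$ and $d\geq0$ be integers with $2T+d\leq\Lambda$, and let $w$ and $W$ be as in Lemma~\ref{lem_ineq}. Every randomized protocol with $\eta\,2^d\leq1$ satisfies
\begin{equation}\label{eq_all}
\sum_{m=1}^Tw(m)\big[L_{m+z}+\Lambda\varepsilon_{m+z}-m+7\big]\geq\sum_{m=1}^T\sqrt{2w(m)W(m)+d^2w(m)^2}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $T+z\leq n$. First fix the coins, and let $m\in[T]$ and $k=m+z$. We define a random variable $F_m\in[0,\Lambda]$ as follows. Suppose Alice has sent $m$ bits at $v_m$. Let $b_m$ be the number of Bob's bits before $v_m$. Let $a_m$ be the number of consecutive bits that Alice sends from $v_m$ on, until a leaf or a node of Bob is reached. Put
\[
F_m\triangleq\min\big\{\Lambda,\ m+b_m+\max\{a_m,d\}\big\}.
\]
If Alice has sent fewer than $m$ bits at $v_m$, put $F_m\triangleq\Lambda$. In both cases $F_m$ is a function of $(X,v_m)$.

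\emph{Step 1: comparison with independent inputs.} Suppose the output is correct and the event $S$ of Lemma~\ref{lem_ver} does not occur. We claim that $|\Pi|\geq F_m$. This is clear if $|\Pi|\geq\Lambda$. Otherwise the leaf lies more than $d$ steps below $v_m$. Then $v_m$ is neither a leaf nor at depth $\Lambda$, so Alice has sent $m$ bits there, and $|\Pi|\geq m+b_m+\max\{a_m,d\}$.

Write $\E_k$ for expectation under $\mu_k$. The claim and Lemma~\ref{lem_ver} give
\[
L_k\geq\E_kF_m-\Lambda\big(\varepsilon_k+\mu_k(S)\big)\geq\E_nF_m-\Lambda\Big(\varepsilon_k+2\tau_{m,k}+\sqrt{\eta\,2^{d-z}}\Big).
\]
Now average over the coins, using the concavity of the square root. By Lemma~\ref{lem_tv}, $2\Lambda\tau_{m,k}\leq4$. Since $\eta\,2^d\leq1$ and $\Lambda2^{-z/2}\leq1$, we obtain
\begin{equation}\label{eq_step1}
L_{m+z}+\Lambda\varepsilon_{m+z}+5\geq\E_nF_m.
\end{equation}

\emph{Step 2: the checkpoints of a transcript.} Fix the coins and the inputs. Let $\T$ consist of $T$ and of all $t\in[T-1]$ such that Bob speaks, or the protocol ends, when Alice has sent exactly $t$ bits. We claim that, for every $m\in[T]$,
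\begin{equation}\label{eq_step2}
F_m\geq m+N_\T(m)+\max\{G_\T(m),d\}.
\end{equation}
The right-hand side is at most $2T+d\leq\Lambda$, so~\eqref{eq_step2} holds if $F_m=\Lambda$. Otherwise Alice sends at least $m$ bits. Every checkpoint $t<m$ then marks a bit of Bob, so $N_\T(m)\leq b_m$. Also $\min\{m+a_m,T\}\in\T$, so $G_\T(m)\leq a_m$. This proves~\eqref{eq_step2}.

The set $\T$ does not depend on $m$, so Lemma~\ref{lem_ineq} applies to each transcript. Multiply~\eqref{eq_step2} by $w(m)$, sum over $m$, and take the expectation under $\mu_n$ and over the coins. Together with~\eqref{eq_step1}, this gives~\eqref{eq_all}.
\end{proof}

\subsection{The proof of the lower bound}
\begin{proof}[Proof of~\eqref{eq_low}]
Choose
\[
T=\lceil2H\ln H\rceil,\qquad\Lambda=2T+\lceil\ell\rceil,\qquad h=H-z-1-\log(T+1).
\]
Then $\Lambda\geq7$, $\log\Lambda=O(\log(H+\ell))$ and $H-h=O(\log\Lambda)$.

Each source below is a mixture of the $\mu_k$ in which $\mu_n$ has weight at least $1/n$. A protocol with error probability at most $\varepsilon$ therefore has $\varepsilon_n\leq n\varepsilon$. Since $2^{-\Lambda}\leq\varepsilon$, \eqref{eq_eta} gives
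\begin{equation}\label{eq_eta2}
\eta\leq(n+1)\varepsilon.
\end{equation}
If $K$ is the random index of the mixture, then
\begin{equation}\label{eq_ent}
H(X|Y)=H(R)\leq H(K)+H(R|K)=H(K)+\E K.
\end{equation}
We distinguish two cases.

\emph{1) Case $h\geq2$.} Let $\rho=1-1/h$, and take the truncated geometric distribution
\[
w(m)=\frac{\rho^{m-1}}{h(1-\rho^T)},\qquad m\in[T].
\]
The source is
\[
\mu=\frac1n\mu_n+\Big(1-\frac1n\Big)\sum_{m=1}^Tw(m)\mu_{m+z}.
\]
Summing the geometric series gives $W(m)=hw(m)(1-\theta_m)$, where $\theta_m=\rho^{T-m+1}$. Hence
\[
\sum_mmw(m)=\sum_mW(m)=h-\Delta,\qquad\sum_mw(m)\theta_m=\frac\Delta h,\qquad\text{where }\Delta\triangleq\frac{T\rho^T}{1-\rho^T}.
\]
We have $T\geq2h\ln h\geq h$, and $se^{-s/h}$ is decreasing for $s\geq h$. So $T\rho^T\leq2(\ln h)/h<\frac34$ and $\rho^T\leq h^{-2}\leq\frac14$. Thus $0\leq\Delta\leq1$. By~\eqref{eq_ent},
\[
H(X|Y)\leq\log(T+1)+h+z+1=H,
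\]
so $\mu$ is admissible in~\eqref{eq_C}.

Let $d=\max\{0,\lfloor\ell-\log(n+1)\rfloor\}$. Then $2T+d\leq\Lambda$. Also $\eta\,2^d\leq1$, trivially if $d=0$ and by~\eqref{eq_eta2} otherwise. Hence Lemma~\ref{lem_all} applies. Using $\sqrt{a-b}\geq\sqrt a-b/\sqrt a$ for $0\leq b\leq a$, we bound the right-hand side of~\eqref{eq_all} by
\[
\sum_mw(m)\sqrt{2h+d^2-2h\theta_m}\geq\sqrt{2h+d^2}-\sqrt{2h}\,\frac\Delta h\geq\sqrt{2h+d^2}-1.
\]
Therefore,
\[
\sum_mw(m)\big[L_{m+z}+\Lambda\varepsilon_{m+z}\big]\geq\Gamma\triangleq h+\sqrt{2h+d^2}-9.
\]
Multiply this by $1-1/n$. Since the error probability under $\mu$ is at most $\varepsilon$, the cost under $\mu$ is at least $(1-1/n)\Gamma-\Lambda\varepsilon$. Since $\Gamma\leq2H+\ell\leq\Lambda$, this is at least $\Gamma-\frac12-\Lambda\varepsilon$.

Both $H-h$ and $\ell-d$ are $O(\log\Lambda)$. For $h\geq2$ and $d\geq0$, the partial derivatives of $\sqrt{2h+d^2}$ lie in $[0,1]$. So $\Gamma\geq H+\sqrt{2H+\ell^2}-O(\log\Lambda)$. Finally, $\Lambda\varepsilon=O(1+\varepsilon H\log H)$, which proves~\eqref{eq_low} in this case.

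\emph{2) Case $h<2$.} Here $H=O(\log\Lambda)$, so it is enough to prove the lower bound $\ell-O(\log\Lambda)$. Take $\mu=\frac1n\mu_n+(1-\frac1n)\mu_0$. Its rank distribution is one atom followed by a flat tail, the shape used for the lower bound in~\cite{YH25}. By~\eqref{eq_ent}, $H(X|Y)\leq2\leq H$.

Let $d=\lfloor\ell-3\log(n+1)\rfloor$. If $d<0$, there is nothing to prove. Otherwise apply Lemma~\ref{lem_ver} with $m=k=0$. The cut node is the root and $X$ is uniform under both measures, so $\tau_{0,0}=0$. Average over the coins and use~\eqref{eq_eta2}. Under $\mu_0$, the probability of a correct output within $d$ bits is then at most $\sqrt{\eta\,2^d}\leq1/(n+1)$. Under $\mu$, it follows that $\Pr(|\Pi|\leq d)\leq2/n+\varepsilon$. Since $d\leq n/2$ and $\varepsilon d\leq\varepsilon\ell\leq1$, the cost is at least $d-2$.
\end{proof}

\begin{remark}\label{rem_eps}
By~\eqref{eq_low}, the overhead is at least $(\sqrt2-o(1))\sqrt H$ whenever $\varepsilon=o\big(1/(\sqrt H\log H)\big)$. Some such restriction is unavoidable. The parties may give up at once with probability $\varepsilon/2$, and otherwise run the protocol of Section~\ref{sec_code} with error $\varepsilon/2$. For $\varepsilon\geq6/\sqrt H$ and large $H$, this costs less than $H$.
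\end{remark}

\section{The Bound for Individual Inputs and Comparisons}\label{sec_cmp}
The bound of Braverman and Rao~\cite{BR14} holds for each input separately. In that setting, Alice has a symbol $x$ from a finite alphabet, and Bob has a distribution $Q$ on the alphabet with $Q(x)>0$. The cost is measured against $D\triangleq\log(1/Q(x))$, which neither party knows. The same two tools determine the best coefficient of $\sqrt D$.

\begin{theorem}\label{thm_point}
\begin{enumerate}
\item There is a protocol that, on every input $(x,Q)$, errs with probability at most $\varepsilon$ and has expected length at most $D+2\sqrt D+\ell+2\log\ell+15$.
\item Let $0\leq c<2$ and $A\geq0$. For every sufficiently small $\varepsilon$, there is an alphabet on which no protocol has error probability at most $\varepsilon$ and expected length at most $D+c\sqrt D+A\ell$ on every input.
\end{enumerate}
\end{theorem}
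\begin{proof}
1) Use the protocol of Section~\ref{sec_code} with lengths $1+\lfloor\log(1/Q(x'))\rfloor$, so that $1\leq\lambda\leq D+1$. Take the checkpoints $\lceil(j+U)^2\rceil$ for $j=0,1,\ldots$, where $U$ is uniform on $(0,1]$. A checkpoint smaller than $\lambda$ has $j+U<\sqrt\lambda$, so $\E N_\T(\lambda)\leq\sqrt\lambda$. The first point $j+U\geq\sqrt\lambda$ equals $\sqrt\lambda+U'$, where $U'$ is uniform on $[0,1)$. Hence
\[
\E G_\T(\lambda)\leq\E(\sqrt\lambda+U')^2+1-\lambda=\sqrt\lambda+\tfrac43.
\]
The claim follows from Lemma~\ref{lem_cost} and $\max\{G_\T(\lambda),q\}\leq G_\T(\lambda)+q$.

2) In this part, the implied constants may depend on $A$. Let $T=\lfloor1/\varepsilon\rfloor$, $\Lambda=2T$ and $d=0$. Suppose that such a protocol exists on the alphabet $[2^n]$. Let $P$ be the average of the uniform distributions on $[2^k]$ for $0\leq k\leq n$. Given the permutation $y$, let Bob use the distribution $Q$ with $Q(y(i))=P(i)$.

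Under $\mu_k$ we always have $D\leq k+\log(n+1)$. Since $z+\log(n+1)=O(\ell)$, we get $L_{m+z}\leq m+c\sqrt m+O(\ell)$. Also $\Lambda\varepsilon_{m+z}\leq2$. Lemma~\ref{lem_all} gives, for every decreasing $w\geq0$,
\begin{equation}\label{eq_pt}
\sum_{m=1}^Tw(m)\big[c\sqrt m+O(\ell)\big]\geq\sum_{m=1}^T\sqrt{2w(m)W(m)}.
\end{equation}
Take $w(m)=(m+m_0)^{-3/2}$ with $m_0=\lceil\ell^2\rceil$. Then $\sum_mw(m)\leq2/\ell$ and $\sum_mw(m)\sqrt m\leq1+\ln T$. So the left-hand side of~\eqref{eq_pt} is at most $c\ln T+O(1)$.

Let $M=T+m_0+1$ and $\xi_m=\sqrt{(m+m_0)/M}$. Comparison with an integral gives $W(m)\geq2(m+m_0)^{-1/2}(1-\xi_m)$. Hence the right-hand side of~\eqref{eq_pt} is at least
\[
\sum_{m=1}^T\frac{2(1-\xi_m)}{m+m_0}\geq2\ln\frac M{m_0+1}-4\geq2\ln T-O(\log\ell).
\]
Thus $(2-c)\ln T\leq O(\log\ell)$. This is false for small $\varepsilon$, because $\ln T\geq(\ell-1)\ln2$.
\end{proof}

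Table~\ref{tab_cmp} compares the bounds. Our lower bounds also apply to two more general tasks. The first is the sampling problem of~\cite{BR14}, in which Alice holds a distribution, since a symbol is a point mass. The second is the compression of one-round protocols to their internal information cost~\cite{BR14,Ko18}, since the protocol that sends $X$ has information cost $H(X|Y)$.

\begin{table}[t]
\centering
\caption{Bounds on the cost of interactive one-shot Slepian--Wolf coding}\label{tab_cmp}
\begin{tabular}{|c|c|c|}
\hline
Work & Upper bound & Lower bound\\
\hline
Braverman and Rao~\cite{BR14} & $H+5\sqrt H+O(\ell)$ & --\\
Kozachinskiy~\cite{Ko18} & $H+2\sqrt H+O(\ell)$ & $H+\Omega(\ell)$ for one example\\
Theorem~\ref{thm_main}, $\varepsilon\leq1/H$ & $H+\sqrt{2H+\ell^2}+2\log\ell+12$ & $H+\sqrt{2H+\ell^2}-O(\log(H+\ell))$\\
\hline
\end{tabular}
\end{table}

The comparison with UCI is also instructive. If Alice knew the ordering $Y$ in our sources, then the Elias $\delta$ code would cost $H+O(\log H)$ bits with no error. Hiding the order from her raises the overhead to $\sqrt{2H}\pm O(\log H)$ at $\varepsilon=1/H$, however many rounds are allowed.

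\section{Conclusions}\label{sec_con}
We have shown that the square-root overhead of interactive one-shot Slepian--Wolf coding cannot be removed, which answers the question raised in~\cite{Ko18}. For $\varepsilon\leq1/H$, the optimal cost is $H+\sqrt{2H+\ell^2}$ up to a logarithmic term. For individual inputs, the optimal coefficient of the square root is $2$. Both results come from one inequality for decreasing distributions. Two questions remain open.
\begin{enumerate}
\item What is the exact logarithmic term in Theorem~\ref{thm_main}?
\item What is the optimal cost for larger $\varepsilon$? Our bounds do not match when $\varepsilon H$ is comparable to $\sqrt H$ or larger, where giving up on some inputs saves as much as the replies cost (Remark~\ref{rem_eps}).
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Sh48} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp. 379--423 and 623--656, 1948.
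\bibitem{SW73} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp. 471--480, 1973.
\bibitem{BR14} M.~Braverman and A.~Rao, ``Information equals amortized communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp. 6058--6069, 2014.
\bibitem{Br16} J.~Brody, H.~Buhrman, M.~Kouck\'y, B.~Loff, F.~Speelman, and N.~Vereshchagin, ``Towards a reverse Newman's theorem in interactive information complexity,'' \emph{Algorithmica}, vol.~76, no.~3, pp. 749--781, 2016.
\bibitem{Or92} A.~Orlitsky, ``Average-case interactive communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~5, pp. 1534--1547, 1992.
\bibitem{Ko18} A.~Kozachinskiy, ``On Slepian--Wolf theorem with interaction,'' \emph{Theory Comput. Syst.}, vol.~62, no.~3, pp. 583--599, 2018.
\bibitem{TVW18} H.~Tyagi, P.~Viswanath, and S.~Watanabe, ``Interactive communication for data exchange,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, pp. 26--37, 2018.
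\bibitem{El75} P.~Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp. 194--203, 1975.
\bibitem{YH25} W.~Yan and Y.~S. Han, ``The construction of near-optimal universal coding of integers,'' arXiv preprint, Jul. 2025.
\bibitem{YHZ26} W.~Yan, Y.~S. Han, and L.~Zheng, ``Optimal universal coding of integers,'' arXiv:2610.01563, 2026.
\bibitem{KN97} E.~Kushilevitz and N.~Nisan, \emph{Communication Complexity}. Cambridge Univ. Press, 1997.
\bibitem{Ho63} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, pp. 13--30, 1963.
\bibitem{Ke74} J.~B. Keller, ``Optimum checking schedules for systems subject to random failure,'' \emph{Management Science}, vol.~21, no.~3, pp. 256--260, 1974.
\bibitem{Yo74} J.~W. Young, ``A first order approximation to the optimum checkpoint interval,'' \emph{Commun. ACM}, vol.~17, no.~9, pp. 530--531, 1974.
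\bibitem{Wy72} A.~D. Wyner, ``An upper bound on the entropy series,'' \emph{Inf. Control}, vol.~20, no.~2, pp. 176--181, 1972.
\bibitem{Li25} C.~T. Li, ``Discrete layered entropy, conditional compression and a tighter strong functional representation lemma,'' arXiv:2501.13736, 2025.
\bibitem{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson, ``On data structures and asymmetric communication complexity,'' \emph{J. Comput. Syst. Sci.}, vol.~57, no.~1, pp. 37--49, 1998.
\end{thebibliography}
\end{document}
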